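\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newcommand{\GD}{{\Gamma_{\rm D}}}
\newcommand{\GA}{{\Gamma_{\rm A}}}
\newcommand{\grad}{\boldsymbol\nabla}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\yy}{\boldsymbol y}
\newcommand{\aaa}{{\boldsymbol a}}
\newcommand{\sig}{\boldsymbol\sigma}
\newcommand{\ttau}{\boldsymbol\tau}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E_h}
\newcommand{\Cba}{\sigma_{\rm ba}}
\newcommand{\tCba}{\widetilde\sigma_{\rm ba}}
\newcommand{\Copt}{C_{\rm opt}}
\newcommand{\Ceff}{C_{\rm eff}}
\newcommand{\Cqi}{C_{\rm qi}}
\newcommand{\cupp}{c_{\rm up}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
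\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[Computable and optimal prefactors for the Helmholtz equation]%
{Computable and optimal prefactors in guaranteed a posteriori error estimates
for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equilibrated flux estimator of Chaumont-Frelet, Ern, and Vohral\'ik for
the Helmholtz equation on an arbitrary Lipschitz polytope. We replace its unknown
reliability prefactor by one that is computed from two matrix norms. Once a computable
test is passed, the new prefactor is guaranteed and is optimal up to a factor independent
of the wavenumber $k$, the mesh size $h$, and the degree $p$. It converges to one as
$h/p\to0$. We characterize the discretizations that pass the test and show that they
reach far into the preasymptotic regime. We also obtain computable bounds on the
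approximation factors that vanish in the limit, which answers a question of the above
authors. On any mesh, an auxiliary space yields the optimal prefactor to any accuracy.
Finally, we prove that no prefactor makes the estimator robust in $k$, and we give
guaranteed two-sided error bounds that are robust, at the price of additional positive
definite problems.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope.
Its boundary consists of a Dirichlet part $\GD$ and an absorbing part $\GA$, either of
which may be empty. Given $k>0$, $f\in L^2(\Omega)$, and $g\in L^2(\GA)$, we study the problem
\begin{equation}\label{eq_strong}
\left\{
\begin{array}{rcll}
-k^2u-\Delta u&=&f&\text{ in }\Omega,\\
u&=&0&\text{ on }\GD,\\
\grad u\cdot\nn-iku&=&g&\text{ on }\GA,
\end{array}
\right.
\end{equation}
and its conforming finite element approximation $u_h$ of degree $p$ on a mesh of size $h$.
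Errors are measured in the energy norm
\[
\en{v}^2:=k^2\|v\|_{0,\Omega}^2+k\|v\|_{0,\GA}^2+|v|_{1,\Omega}^2.
\]

As~\eqref{eq_strong} is indefinite, the error can be much larger than the residual.
This pollution effect is measured by the approximation factor $\Cba$ recalled in
Section~\ref{sec_factors}. As in~\cite{CEV}, the regime $\Cba\le1$ is called
\emph{asymptotic} and the regime $\Cba>1$ \emph{preasymptotic}. Useful computations begin
well before the asymptotic regime. Indeed, let $\rho$ be the inverse of the inf-sup
constant. For smooth problems and fixed $p$, the asymptotic regime is ensured by the
smallness of $\rho(kh)^p$, whereas a priori error bounds already hold when
$\rho(kh)^{2p}$ is small, see~\cite{GS,ZW}.

D\"orfler and Sauter~\cite{DS} showed that residual estimators are reliable with a
constant depending on $\Cba$. Chaumont-Frelet, Ern, and Vohral\'ik~\cite{CEV} constructed
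an equilibrated flux estimator $\eta$ that is locally efficient uniformly in $p$, and proved
in their Theorem~2.3 that
\begin{equation}\label{eq_cev}
\en{u-u_h}\le C_{\rm up}(\eta+\osc),
\end{equation}
where $\osc$ is the data oscillation. The prefactor $C_{\rm up}$ is an explicit function
of $\Cba$ and of its boundary analogue $\tCba$. It is $1+O(\Cba^2+\tCba^2)$ when these
factors are small, and it grows linearly with $\Cba$. The factors themselves are unknown.
Computable bounds on $\Cba$ are given in~\cite[Theorem~2.7]{CEV} for particular geometries,
but they can be very pessimistic. In one experiment with $p=4$, the effectivity index of
$\eta$ is $1.00$ and that of the guaranteed bound is about $530$. For nonconvex domains,
these bounds do not improve under refinement, and~\cite[Remark~2.8]{CEV} asks for
computable bounds that tend to zero.

In the preasymptotic regime, Duan and Wu~\cite{DW} proved that the residual estimator
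is equivalent to the error of an elliptic projection. Their result concerns $p=1$ and
$d=2$, and its constants are not computable. Recently, Chaumont-Frelet~\cite{CF} used
equilibrated fluxes and two discrete singular value problems to bound $\rho$ within a
factor of about two, for equations with variable coefficients and Dirichlet--Neumann
conditions. This gives guaranteed error bounds in general geometries. The resulting
prefactor is at least $\rho$, however fine the mesh, and the method requires a computed
counterpart of $\Cba$ to be smaller than $\frac12$.

Bounds on inverse operators are also central to computer-assisted proofs~\cite{NPW,WKN}.
There, the norm of a discrete inverse is typically multiplied by the square of a projection
error constant, which is at best of order $h$ at fixed $p$. Liu and Oishi~\cite{LO} compute
such constants on nonconvex polygons by the hypercircle method. The Schur complement used
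below is that of Sekine, Nakao, and Oishi~\cite{SNO}. According to its title, the recent
preprint~\cite{Bij} verifies invertibility by combining a Schur complement with the
hypercircle method. We have not seen its full text, and we claim no priority for this
combination as a test of invertibility.

Here we define two numbers $\beta_h$ and $\delta_h$, computable on the given mesh, such that
\begin{equation}\label{eq_intro}
\delta_h<1\quad\Longrightarrow\quad
\en{u-u_h}\le\cupp(\eta+\osc),\qquad
\cupp:=\frac{\sqrt{1+\beta_h^2}}{1-\delta_h}.
\end{equation}
No stability constant, regularity result, or geometric condition is needed. The main point
is that both numbers are also bounded \emph{from above} by the quantities they estimate.
If $\delta_h\le\frac12$ and $\Copt$ is the best constant relating the error to the
residual, then
\[
\Copt\le\cupp\le C(\kappa)\Copt,\qquad
\cupp\le1+C(\kappa)\Big(\Cba^2+\tCba^2+\frac{kh}p\Big),
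\]
where $\kappa$ is the shape-regularity parameter. Up to the term $kh/p$, the computable
prefactor thus behaves like the unknown one in~\eqref{eq_cev}. Moreover, the test
$\delta_h<1$ does not require $\Cba$ to be bounded. For instance, in a Dirichlet box it is
passed when $kh$ and $\rho(kh)^{2p}$ are small, and the exponent $2p$ is sharp. We also
treat the meshes that fail the test, and the question of robustness in $k$.

Section~\ref{sec_setting} contains the notation and the statements. Section~\ref{sec_abstract}
relates the error to the residual, and Section~\ref{sec_flux} makes this relation
computable. The range of the test is studied in Section~\ref{sec_pre}, and robustness in
$k$ in Section~\ref{sec_robust}. Section~\ref{sec_concl} concludes.
Appendix~\ref{sec_app} provides explicit constants for polynomial projections.

\section{Setting and main results}\label{sec_setting}

Throughout, functions are complex-valued, $\|\cdot\|$ is the operator norm between
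Hilbert spaces, and a star denotes the Hilbert adjoint.

\subsection{Variational formulation}

Let $V$ be the space of functions of $H^1(\Omega)$ that vanish on $\GD$. We equip it with
the inner product $a(\cdot,\cdot)$ associated with $\en{\cdot}$. Let
$H:=L^2(\Omega)\times L^2(\GA)$, and define $\iota:V\to H$ and $\Lambda:H\to H$ by
\[
\iota v=(\iota_\Omega v,\iota_\Gamma v):=(kv,k^{\frac12}v|_\GA),\qquad
\Lambda(\theta_\Omega,\theta_\Gamma):=(2\theta_\Omega,(1+i)\theta_\Gamma).
\]
The map $\iota$ is compact, $\|\iota\|\le1$, $\iota^*$ is injective, and $\|\Lambda\|=2$.
A weak solution of~\eqref{eq_strong} is a function $u\in V$ with
$b(u,v)=(f,v)+(g,v)_\GA$ for all $v\in V$, where
\[
b(w,v):=(\grad w,\grad v)-k^2(w,v)-ik(w,v)_\GA=a(w,v)-(\Lambda\iota w,\iota v)_H.
\]
Thus $b(w,v)=a(Bw,v)$ with
\[
B:=I-M,\qquad M:=\iota^*\Lambda\iota.
\]
The problem is well posed if and only if $B$ is invertible, and then $\rho=\|B^{-1}\|$.

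\subsection{Discrete solution}

Let $\TT_h$ be a matching simplicial mesh such that $\overline\GD$ and $\overline\GA$ are
unions of faces. An element $K$ has diameter $h_K$ and inradius at least $\kappa h_K$, and
$h:=\max_Kh_K$. We write $C(\kappa)$ and $c(\kappa)$ for positive constants that only
depend on $\kappa$. For $p\ge1$, let $\PP_p(\TT_h)$ be the space of piecewise polynomials
of degree at most $p$, and set $V_h:=\PP_p(\TT_h)\cap V$. A discrete solution is any
$u_h\in V_h$ with
\begin{equation}\label{eq_discrete}
b(u_h,v_h)=(f,v_h)+(g,v_h)_\GA\qquad\forall v_h\in V_h.
\end{equation}
Let $P$ be the $a$-orthogonal projector onto $V_h$, and let $Q:=I-P$ be the projector
onto $V_h^\perp$. We represent the residual of $w\in V$ by the function $r(w)\in V$ such that
\[
a(r(w),v)=(f,v)+(g,v)_\GA-b(w,v)\qquad\forall v\in V.
\]
Then $r(w)=B(u-w)$, and~\eqref{eq_discrete} means that $r(u_h)\in V_h^\perp$.

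We use two standard approximation results, see~\cite{KM,Mel} for the first and
\cite[Appendix~B]{MS} for the second:
\begin{align}
\en{Qv}&\le\Cqi\inf_{v_h\in V_h}|v-v_h|_{1,\Omega}\quad\forall v\in V,
\qquad\Cqi:=C(\kappa)\Big(1+\frac{kh}p\Big),\label{eq_qi}\\
\inf_{v_h\in V_h}|v-v_h|_{1,\Omega}&\le C(\kappa)\frac hp|v|_{2,\Omega}
\quad\forall v\in V\cap H^2(\Omega).\label{eq_hp}
\end{align}
By density, $Qv\to0$ for every $v\in V$ as $h/p\to0$ with $k$ and $\kappa$ fixed.
The constants in~\eqref{eq_qi}--\eqref{eq_hp} do not enter any guaranteed bound.

\subsection{Approximation factors and the optimal prefactor}\label{sec_factors}

Assume in this subsection that $B$ is invertible, and write $B^{-*}:=(B^{-1})^*$.
The approximation factors of~\cite{CEV} are
\[
\Cba:=\sup_{\|\phi\|_{0,\Omega}\le1}\inf_{v_h\in V_h}|B^{-*}\iota_\Omega^*\phi-v_h|_{1,\Omega},
\qquad
\tCba:=\sup_{\|\chi\|_{0,\GA}\le1}\inf_{v_h\in V_h}|B^{-*}\iota_\Gamma^*\chi-v_h|_{1,\Omega}.
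\]
Indeed, $z=B^{-*}\iota_\Omega^*\phi$ solves the adjoint problem $b(w,z)=k(w,\phi)$, and
similarly on the boundary. We also introduce
\[
\Copt:=\|B^{-1}Q\|,\qquad\delta_\star:=\|QB^{-1}Q-Q\|.
\]
The number $\Copt$ is the best constant in $\en{u-u_h}\le C\en{r(u_h)}$ when the residual
ranges over $V_h^\perp$. Likewise, $\delta_\star$ is the best constant in
$\en{Qu-r(u_h)}\le C\en{r(u_h)}$. It is small when the residual accurately represents the
best-approximation error $Qu$.

\subsection{Equilibrated flux reconstruction}

Let $H_h\subset H$ consist of the pairs that are polynomials of degree at most $p$ on each
element and on each face in $\GA$. We write $\pi$ for the orthogonal projector onto $H_h$,
and also for its two components. Note that $\iota V_h\subset H_h$ and $\pi\Lambda=\Lambda\pi$.
For a vertex $\aaa$, let $\psi_\aaa$ be its hat function and $\omega_\aaa$ its patch. Let
$\Gamma_\aaa$ be obtained from $\partial\omega_\aaa$ by removing the Dirichlet faces that
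contain $\aaa$. We apply the reconstruction of~\cite{BPS,CEV,EV} to the
\emph{positive definite} form $a$.

\begin{defi}[Estimator operator]\label{def_E}
For $\theta\in H_h$, let $z_h:=P\iota^*\theta$, that is,
$a(z_h,v_h)=(\theta,\iota v_h)_H$ for all $v_h\in V_h$. Set
$\phi:=k\theta_\Omega-k^2z_h$ and $\chi:=k^{\frac12}\theta_\Gamma-kz_h|_\GA$.
For each vertex $\aaa$, let $\sig^\aaa$ minimize $\|\ttau+\psi_\aaa\grad z_h\|_{0,\omega_\aaa}$
among the Raviart--Thomas fields $\ttau\in\boldsymbol H({\rm div},\omega_\aaa)$ of degree
$p+1$ such that
\[
\grad\cdot\ttau=\psi_\aaa\phi-\grad\psi_\aaa\cdot\grad z_h\text{ in }\omega_\aaa,\quad
\ttau\cdot\nn=-\psi_\aaa\chi\text{ on }\Gamma_\aaa\cap\GA,\quad
\ttau\cdot\nn=0\text{ on }\Gamma_\aaa\setminus\GA.
\]
Extending each $\sig^\aaa$ by zero, set $\EE\theta:=\grad z_h+\sum_\aaa\sig^\aaa\in L^2(\Omega)^d$.
\end{defi}

The local problems are compatible because $\psi_\aaa\in V_h$ for $\aaa\notin\overline\GD$.
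The map $\EE$ is linear. We denote by $\Ceff$ its largest effectivity index for the positive
definite problem, that is, the smallest constant such that
$\|\EE\theta\|_{0,\Omega}\le\Ceff\en{\iota^*\theta-z_h}$ on $H_h$.
Lemma~\ref{lem_flux} shows that
\begin{equation}\label{eq_ceff}
1\le\Ceff\le C(\kappa)\Big(1+\frac{kh}p\Big).
\end{equation}
The error estimator is
\[
\eta:=\|\EE\theta_u\|_{0,\Omega},\qquad
\theta_u:=(k^{-1}\pi f,k^{-\frac12}\pi g)+\Lambda\iota u_h.
\]
For $\theta=\theta_u$, \eqref{eq_discrete} gives $z_h=u_h$, whence $\phi=\pi f+k^2u_h$ and
$\chi=\pi g+iku_h$. Thus $\eta$ is exactly the estimator of~\cite{CEV}, and it enjoys the
local lower bounds of~\cite[Theorem~2.5]{CEV}.

\subsection{Data oscillation}

We prove in Appendix~\ref{sec_app} that, for $K\in\TT_h$ and $v\in H^1(K)$,
\begin{equation}\label{eq_proj}
\|v-\pi v\|_{0,K}\le c_K|v|_{1,K},\qquad
\|v-\pi(v|_\GA)\|_{0,\partial K\cap\GA}\le\widetilde c_K|v|_{1,K},
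\end{equation}
where
\[
c_K:=\frac{h_K}{2(p+1)},\qquad
\widetilde c_K^{\,2}:=\frac{h_K^2|\partial K\cap\GA|}{d(p+1)|K|}\le\frac{h_K}{\kappa(p+1)}.
\]
Accordingly, we set
\begin{gather*}
\osc^2:=\sum_{K\in\TT_h}\big(c_K\|f-\pi f\|_{0,K}
+\widetilde c_K\|g-\pi g\|_{0,\partial K\cap\GA}\big)^2,\\
m_\Omega:=k\max_Kc_K,\qquad m_\Gamma:=k^{\frac12}\max_K\widetilde c_K,\qquad
\mu_h:=2m_\Omega^2+\sqrt2\,m_\Gamma^2.
\end{gather*}

\subsection{Computable constants}

Suppose that~\eqref{eq_discrete} is uniquely solvable. Define $S_h:H_h\to V_h$ and
$A_h=(A_{h,\Omega},A_{h,\Gamma}):H_h\to H_h$ by
\[
b(S_h\theta,v_h)=(\Lambda\theta,\iota v_h)_H\quad\forall v_h\in V_h,\qquad
A_h\theta:=\theta+\iota S_h\theta.
\]
The two numbers in~\eqref{eq_intro} are
\begin{equation}\label{eq_numbers}
\beta_h:=\|S_h\EE^*\|,\qquad\delta_h:=\|\EE\Lambda A_h\EE^*\|+\mu_h.
\end{equation}
If~\eqref{eq_discrete} is not uniquely solvable, we set $\delta_h:=\infty$.

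Both norms in~\eqref{eq_numbers} are largest singular values of finite matrices, and they
do not depend on the data. One application of $\EE\Lambda A_h\EE^*$ takes one solve with
the matrix of~\eqref{eq_discrete}, two positive definite solves in $V_h$, and two sweeps of
patch problems. Observe that $\delta_h<1$ implies $2m_\Omega^2<1$, so that $kh/p<2\sqrt2$.
In this case,
\begin{equation}\label{eq_auto}
\Ceff+\Cqi\le C(\kappa),\qquad\mu_h\le C(\kappa)\frac{kh}p.
\end{equation}

\subsection{Main results}

We begin with the guaranteed bounds.

\begin{theo}[Upper bounds]\label{th_upper}
Assume that $\delta_h<1$. Then~\eqref{eq_strong} is well posed, $\Copt\le\cupp$, and
\begin{equation}\label{eq_upper}
\en{u-u_h}\le\cupp(\eta+\osc),\qquad\cupp:=\frac{\sqrt{1+\beta_h^2}}{1-\delta_h}.
\end{equation}
In addition, the best-approximation error satisfies
\begin{equation}\label{eq_best}
\frac{\Ceff^{-1}\eta-\osc}{1+\delta_h}\le\min_{v_h\in V_h}\en{u-v_h}
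\le\frac{\eta+\osc}{1-\delta_h}.
\end{equation}
\end{theo}

\begin{theo}[Optimality of the prefactor]\label{th_opt}
If $\delta_h<1$, then
\begin{equation}\label{eq_opt}
\Cba\le\Copt\le\cupp\le\Ceff\frac{1+\delta_h}{1-\delta_h}\Copt
\le\frac{C(\kappa)}{1-\delta_h}(1+\Cba).
\end{equation}
If $\delta_h\le\frac12$, then
\begin{equation}\label{eq_rate}
\cupp\le1+C(\kappa)\Big(\Cba^2+\tCba^2+\frac{kh}p\Big).
\end{equation}
If $\delta_h<\frac12$, there are data $(f,g)\in H_h$, so that $\osc=0$, for which
\begin{equation}\label{eq_attained}
0<\cupp\eta\le\frac{\Ceff^2}{1-2\delta_h}\en{u-u_h}.
\end{equation}
\end{theo}

\begin{rema}[Reuse of the prefactor]
The constant $\Copt$ cannot increase when $V_h$ is enlarged. A value of $\cupp$ computed
once therefore remains valid for all data and for all nested refinements in $h$ or $p$.
\end{rema}

The next result says that, for $kh/p\le1$, the number $\delta_h$ is small if and only if
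$\delta_\star$ and $\mu_h$ are small, with constants that only depend on $\kappa$.

\begin{theo}[Range of the test]\label{th_range}
If $\delta_h<1$, then $\delta_\star\le\delta_h/(1-\delta_h)$. Conversely, assume
that~\eqref{eq_strong} is well posed. If $\delta_\star<1$, then
\begin{equation}\label{eq_range}
\delta_h\le\Ceff^2\frac{\delta_\star}{1-\delta_\star}+(1+\Ceff^2)\mu_h.
\end{equation}
Still assuming well-posedness, we have the following.

Case 1) {\em (Arbitrary geometry)}. As $h/p\to0$ with $k$ and $\kappa$ fixed, the numbers
$\Cba$, $\tCba$, $\delta_h$, and $\beta_h$ tend to zero, and $\cupp\to1$.

Case 2) {\em (Free space)}. Let $\Omega$ be convex with diameter $h_\Omega$, and let
$\GD=\emptyset$, $kh_\Omega\ge1$, and $kh/p\le1$. With $C$ depending only on $\kappa$ and on
the shape of $\Omega$,
\begin{equation}\label{eq_convex}
\delta_\star\le C\Big(\frac{kh}p+kh_\Omega\Big(\frac{kh}p\Big)^2\Big).
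\end{equation}

Case 3) {\em (Interior problem in a box)}. Let $\Omega$ be a product of intervals with
Dirichlet eigenvalues $\lambda_j$, and let $\GA=\emptyset$ and $kh\le1$. Then
\begin{equation}\label{eq_box}
\delta_\star\le C(\kappa,p)\Big((kh)^2+\frac{k^2}{\min_j|\lambda_j-k^2|}(kh)^{2p}\Big).
\end{equation}
\end{theo}

\begin{rema}[Beyond the asymptotic regime]\label{rem_example}
Take the unit box, a fixed $p\ge2$, quasi-uniform meshes, and $k^2=\lambda_1-h^{3p/2}$.
Then $\delta_h\to0$ by~\eqref{eq_range} and~\eqref{eq_box}. It is classical that the first
eigenfunction is approximated in $H^1(\Omega)$ to order exactly $h^p$. Using it as the datum
$\phi$ gives $\Cba\ge ch^{-p/2}\to\infty$, and we also have $\rho h^2\to\infty$.
So~\eqref{eq_upper} applies where no smallness condition on $\Cba$ or on $\rho h^2$ holds.
The exponent $2p$ in~\eqref{eq_box} cannot be increased: \eqref{eq_discrete} is singular
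when $k^2$ is the first discrete eigenvalue, whose distance to $\lambda_1$ is of order
exactly $h^{2p}$.
\end{rema}

The approximation factors can be bounded in the same way. For $\delta_h<1$, set
\[
\sigma_h:=\frac{(\|A_{h,\Omega}\EE^*\|^2+m_\Omega^2)^{\frac12}}{1-\delta_h},\qquad
\widetilde\sigma_h:=\frac{(\|A_{h,\Gamma}\EE^*\|^2+m_\Gamma^2)^{\frac12}}{1-\delta_h}.
\]

\begin{theo}[Computable bounds on $\Cba$ and $\tCba$]\label{th_sigma}
If $\delta_h<1$, then
\[
\Cba\le\sigma_h\le\frac{C(\kappa)}{1-\delta_h}\Big(\Cba+\frac{kh}p\Big),\qquad
\tCba\le\widetilde\sigma_h\le\frac{C(\kappa)}{1-\delta_h}
\Big(\tCba+\Big(\frac{kh}p\Big)^{\frac12}\Big).
\]
\end{theo}

\begin{rema}[The open question of~\cite{CEV}]
Set $\sigma_h:=\infty$ when $\delta_h\ge1$. For non-trapping obstacles and for interior
problems, the minimum of $\sigma_h$ and of the bound in~\cite[Theorem~2.7]{CEV} is a
computable bound on $\Cba$ that is valid on every mesh. By Theorems~\ref{th_range}
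and~\ref{th_sigma}, it tends to zero as $h/p\to0$, as requested in~\cite[Remark~2.8]{CEV}.
\end{rema}

We now remove every condition on $V_h$. Let $\widehat V_h\supset V_h$ be a second finite
element space, whose constants and projectors carry a hat. Let $\Theta$ be the norm of the
finite-dimensional map $\widehat V_h\cap V_h^\perp\ni\widehat r\mapsto\widehat w\in\widehat V_h$,
where $b(\widehat w,v)=a(\widehat r,v)$ for all $v\in\widehat V_h$.

\begin{theo}[Arbitrary meshes]\label{th_any}
Assume that $\widehat\delta_h<1$. Then
\begin{equation}\label{eq_any}
|\Copt-\max(1,\Theta)|\le\widehat\varrho
:=\widehat\beta_h+\frac{\widehat\beta_h^2+\widehat\delta_h}{1-\widehat\delta_h},
\end{equation}
and every solution of~\eqref{eq_discrete} satisfies
$\en{u-u_h}\le(\max(1,\Theta)+\widehat\varrho)(\eta+\osc)$.
\end{theo}

For every well-posed problem, Case~1) of Theorem~\ref{th_range} gives $\widehat\varrho\to0$
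as $\widehat V_h$ is enriched, so this prefactor converges to $\Copt$ itself. The
estimate~\eqref{eq_any} also holds with $\{0\}$ in place of $V_h$. It then encloses $\rho$
with no asymptotic loss, in the spirit of~\cite{NPW,WKN}.

A prefactor has to cover the worst data, and we will see that it then overestimates the
error for other data. To capture the pollution for given data, we use a two-grid iteration
of the type introduced by Xu~\cite{Xu}. Assume that $\delta_h<1$, fix $\tau>0$ with
$q:=\tau+\delta_h<1$, and set $w_0:=u_h$. Given $w_j$, choose a finite element space
$W_j\supset V_h$ such that the solution $y_j\in W_j$ of
\begin{equation}\label{eq_inner}
a(y_j,v)=(f,v)+(g,v)_\GA-b(w_j,v)\quad\forall v\in W_j
\end{equation}
satisfies
\begin{equation}\label{eq_stop}
\en{r(w_j)-y_j}\le\tau\en{y_j}.
\end{equation}
This condition can be checked, see Remark~\ref{rem_stop}. Then set $w_{j+1}:=w_j+y_j+t_j$,
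where $t_j\in V_h$ solves $b(t_j,v_h)=-b(y_j,v_h)$ for all $v_h\in V_h$. The only indefinite
matrix involved is that of~\eqref{eq_discrete}.

\begin{theo}[Robustness in the wavenumber]\label{th_robust}
$ $

a) {\em (No prefactor is robust)}. Let $\delta_h\le\frac14$, let $\TT_h$ have at least three
elements, and let $kh\le c(\kappa)$. If a number $c_0$ satisfies $\en{u-u_h}\le c_0\eta$ for
all $(f,g)\in H_h$, then there are data in $H_h$ with $u\ne u_h$ and
\[
c_0\eta\ge\frac{\Cba}{4\Ceff^2}\en{u-u_h}.
\]

b) {\em (Robust two-sided bounds)}. Let $\delta_h<1$. For all data, all $j\ge0$, and all
$v_h\in V_h$,
\begin{equation}\label{eq_two}
\big|\,\en{u-v_h}-\en{w_{j+1}-v_h}\,\big|\le\cupp\,q\,\en{y_j}
\le2\cupp\,q^{j+1}\en{u-v_h}.
\end{equation}
\end{theo}

Thus $\en{w_{j+1}-v_h}\pm\cupp q\en{y_j}$ are guaranteed upper and lower bounds on the
error. Their effectivity indices lie in $[1-\varepsilon,1+\varepsilon]$ as soon as
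$j+1\ge\log(4\cupp/\varepsilon)/\log(1/q)$. The function $v_h$ may be $u_h$, an inexact
solution, or a discrete solution from any coarser nested space.

\section{Relation between the error and the residual}\label{sec_abstract}

We start with two observations. Complex conjugation $J$ is an isometry of $V$ that commutes
with $P$ and $Q$, and $M^*=JMJ$. Next, the operator
\[
B_\sharp:=B+2\iota_\Omega^*\iota_\Omega=I-(1+i)\iota_\Gamma^*\iota_\Gamma
\]
satisfies $\Re\big((1+i)a(B_\sharp v,v)\big)=\en v^2$. It is therefore invertible, with
$\|B_\sharp^{-1}\|\le\sqrt2$.

\subsection{Duality}

\begin{lemm}[Approximation factors as operator norms]\label{lem_dual}
Let $B$ be invertible and set $s:=\|\iota B^{-1}Q\|$. Then
\begin{gather}
\Cba\le\|\iota_\Omega B^{-1}Q\|\le\Cqi\Cba,\qquad
\tCba\le\|\iota_\Gamma B^{-1}Q\|\le\Cqi\tCba,\label{eq_dual1}\\
\Cba\le\Copt\le\sqrt2(1+2\Cqi\Cba),\label{eq_dual2}\\
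\delta_\star\le6s^2,\qquad\|PB^{-1}Q\|\le2s.\label{eq_dual3}
\end{gather}
\end{lemm}

\begin{proof}
We have $\|\iota_\Omega B^{-1}Q\|=\|QB^{-*}\iota_\Omega^*\|$, and likewise on $\GA$.
Hence~\eqref{eq_dual1} follows from~\eqref{eq_qi} and from
$\inf_{v_h}|z-v_h|_{1,\Omega}\le\en{Qz}$. The bound $\|\iota_\Omega\|\le1$ and the identity
$B^{-1}Q=B_\sharp^{-1}(Q+2\iota_\Omega^*\iota_\Omega B^{-1}Q)$ give~\eqref{eq_dual2}. Finally,
\[
B^{-1}Q-Q=\iota^*\Lambda\,\iota B^{-1}Q.
\]
Applying $\iota$, $Q$, and $P$ to this identity yields in turn $\|\iota Q\|\le3s$,
$\delta_\star\le2\|\iota Q\|s$, and $\|PB^{-1}Q\|\le2s$.
\end{proof}

\subsection{Elimination of the discrete unknowns}

Suppose that~\eqref{eq_discrete} is uniquely solvable, and let $G:=(PB|_{V_h})^{-1}P$ be the
discrete solution operator. Define
\[
T:=GMQ,\qquad L:=Q+T,\qquad D:=QML,\qquad\beta:=\|T\|,\qquad\delta:=\|D\|.
\]
We have $L=LQ$ and $D=QDQ$. Since $T=PTQ$, Pythagoras' theorem gives
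$\|L\|=\sqrt{1+\beta^2}$. The restriction of $I-D$ to $V_h^\perp$ is the Schur complement
of~\cite{SNO}. We include the short proofs of the identities that we need.

\begin{lemm}[Error representation]\label{lem_schur}
We have $BL=Q-D$. If $B$ is invertible, then
\begin{equation}\label{eq_schur1}
L=B^{-1}Q(I-D),\qquad D=(QB^{-1}Q-Q)(I-D).
\end{equation}
If $\delta<1$, then $B$ is invertible and
\begin{equation}\label{eq_schur2}
B^{-1}Q=L(I-D)^{-1}.
\end{equation}
\end{lemm}

\begin{proof}
Since $PBG=P$ and $PBQ=-PMQ$, we have $PBL=0$. Moreover $QBL=QL-QML=Q-D$. Hence
$BL=Q-D=Q(I-D)$. This gives the first identity in~\eqref{eq_schur1}, and the second follows
by applying $Q$.

Let $\delta<1$ and $Bw=0$. Then $w-Lw\in V_h$ and $PB(w-Lw)=0$, so that $w=Lw$. It follows
that $(I-D)Qw=BLw=0$, whence $Qw=0$ and $w=LQw=0$. As $M$ is compact, $B$ is invertible,
and~\eqref{eq_schur2} follows from~\eqref{eq_schur1}.
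\end{proof}

\begin{lemm}[Approximate inverse]\label{lem_inverse}
If $\delta<1$, then $\|B^{-1}-G-Q\|\le\beta+(\beta^2+\delta)/(1-\delta)$.
\end{lemm}

\begin{proof}
Set $T':=QMG$ and $L':=Q+T'$. From $G^*=JGJ$ we get $(T')^*=JTJ$, so that $\|T'\|=\beta$
and $\|L'\|=\|L\|$. Since $PBG=P$, we have $I-BG=Q(I-BG)=L'$. By~\eqref{eq_schur2},
\[
B^{-1}-G=L(I-D)^{-1}L'=Q+(T+T')+TT'+LD(I-D)^{-1}L'.
\]
We have $\|T+T'\|=\beta$, because $T=PTQ$ and $T'=QT'P$. The norm to be estimated is
therefore at most $\beta+\beta^2+(1+\beta^2)\delta/(1-\delta)$, which is the claim.
\end{proof}

\section{Two-sided bounds by equilibrated fluxes}\label{sec_flux}

The numbers $\beta$ and $\delta$ involve the infinite-dimensional space $V_h^\perp$. Apart
from a small remainder, they do so only through the map
\[
X:=Q\iota^*|_{H_h}:H_h\to V,\qquad X^*=\pi\iota Q,
\]
which is the Galerkin error of the positive definite problem. We show that $X$ can be
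replaced by $\EE$ \emph{inside} the operator products. Splitting these products into
products of norms would lose the exponent $2p$ in~\eqref{eq_box}.

\subsection{The positive definite problem}

\begin{lemm}[Reliability and efficiency]\label{lem_flux}
The bounds~\eqref{eq_ceff} hold, and
\begin{equation}\label{eq_flux}
\en{X\theta}\le\|\EE\theta\|_{0,\Omega}\le\Ceff\en{X\theta}\qquad\forall\theta\in H_h.
\end{equation}
Moreover, every solution of~\eqref{eq_discrete} satisfies
\begin{equation}\label{eq_res}
\Ceff^{-1}\eta-\osc\le\en{r(u_h)}\le\eta+\osc.
\end{equation}
\end{lemm}

\begin{proof}
With the notation of Definition~\ref{def_E}, let
\[
\ell(v):=a(X\theta,v)=(\phi,v)+(\chi,v)_\GA-(\grad z_h,\grad v).
\]
The field $\sum_\aaa\sig^\aaa$ has divergence $\phi$, and its normal trace on $\GA$ is
$-\chi$. Green's formula gives $\ell(v)=-(\EE\theta,\grad v)$, and the first inequality
in~\eqref{eq_flux} follows. Also $X\ne0$, because $\iota^*$ is injective and
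$\dim H_h>\dim V_h$. Hence $\Ceff\ge1$.

The functional $\ell$ is the residual of the Galerkin solution $z_h$ of a Poisson problem
with piecewise polynomial data $\phi$ and $\chi$. The $p$-robust efficiency of equilibrated
fluxes (\cite{BPS} for $d=2$ and~\cite{EV} for $d=3$, see also
\cite[Lemmas~4.3 and~4.4]{CEV}) states that
\[
\|\EE\theta\|_{0,\Omega}\le C(\kappa)\sup\{|\ell(v)|:\ v\in V,\ |v|_{1,\Omega}\le1\}.
\]
By~\eqref{eq_qi}, $|\ell(v)|=|a(X\theta,Qv)|\le\Cqi\en{X\theta}|v|_{1,\Omega}$. This
proves~\eqref{eq_ceff} and~\eqref{eq_flux}.

Finally, $X\theta_u=\iota^*\theta_u-u_h$, so that
\[
a(r(u_h)-X\theta_u,v)=(f-\pi f,v-\pi v)+(g-\pi g,v-\pi(v|_\GA))_\GA.
\]
By~\eqref{eq_proj}, $\en{r(u_h)-X\theta_u}\le\osc$, and~\eqref{eq_res} follows
from~\eqref{eq_flux}.
\end{proof}

The next lemma uses the factorization argument of Douglas~\cite{Dou}.

\begin{lemm}[Substitution in operator products]\label{lem_subst}
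Let $A$ be a linear map from $H_h$ to a Hilbert space, and let $N:H_h\to H_h$ be linear. Then
\[
\|AX^*\|\le\|A\EE^*\|\le\Ceff\|AX^*\|,\qquad
\|XNX^*\|\le\|\EE N\EE^*\|\le\Ceff^2\|XNX^*\|.
\]
\end{lemm}

\begin{proof}
By~\eqref{eq_flux}, the rules $Y(\EE\theta):=X\theta$ and $Z(X\theta):=\EE\theta$ define
linear maps on the ranges of $\EE$ and $X$. Extend them by zero on the orthogonal
complements of these ranges. Then $\|Y\|\le1$ and $\|Z\|\le\Ceff$. The lower bounds follow
from $AX^*=A\EE^*Y^*$ and $XNX^*=Y\EE N\EE^*Y^*$. The upper bounds follow in the same way
from $\EE=ZX$.
\end{proof}

\begin{prop}[Equivalence of exact and computed constants]\label{prop_equiv}
If~\eqref{eq_discrete} is uniquely solvable, then
\begin{equation}\label{eq_equiv}
\beta\le\beta_h\le\Ceff\beta,\qquad
\delta\le\delta_h\le\Ceff^2\delta+(1+\Ceff^2)\mu_h.
\end{equation}
\end{prop}

\begin{proof}
Since $\iota V_h\subset H_h$, we have $P\iota^*(I-\pi)=0$. As $\Lambda$ commutes with $\pi$,
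it follows that $G\iota^*\Lambda=S_h\pi$ and $T=S_hX^*$. Lemma~\ref{lem_subst} gives the
first claim. Next,
\begin{equation}\label{eq_iotaL}
\iota L=\iota Q+\iota S_hX^*=A_hX^*+(I-\pi)\iota Q,
\end{equation}
and consequently
\[
D=Q\iota^*\Lambda\iota L=X\Lambda A_hX^*+Q\iota^*(I-\pi)\Lambda(I-\pi)\iota Q.
\]
By~\eqref{eq_proj}, the two components of $(I-\pi)\iota$ have norms at most $m_\Omega$ and
$m_\Gamma$. The last term above thus has norm at most $\mu_h$, so that
$\big|\delta-\|X\Lambda A_hX^*\|\big|\le\mu_h$. We conclude by Lemma~\ref{lem_subst} with
$N=\Lambda A_h$.
\end{proof}

\subsection{Guaranteed bounds}

\begin{proof}[Proof of Theorem~\ref{th_upper}]
By~\eqref{eq_equiv}, $\delta\le\delta_h<1$ and $\beta\le\beta_h$. Lemma~\ref{lem_schur}
shows that $B$ is invertible and that $\Copt\le\|L\|/(1-\delta)\le\cupp$. As
$u-u_h=B^{-1}Qr(u_h)$, \eqref{eq_upper} follows from~\eqref{eq_res}. Applying $Q$
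to~\eqref{eq_schur2} gives
\begin{equation}\label{eq_Qu}
r(u_h)=(I-D)Qu.
\end{equation}
Together with~\eqref{eq_res}, this proves~\eqref{eq_best}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_sigma}]
The two terms on the right of~\eqref{eq_iotaL} have orthogonal ranges, in each component.
Hence
\[
\|A_{h,\Omega}X^*\|^2\le\|\iota_\Omega L\|^2\le\|A_{h,\Omega}X^*\|^2+m_\Omega^2.
\]
By~\eqref{eq_dual1}, \eqref{eq_schur2}, and Lemma~\ref{lem_subst}, we get
$\Cba\le\|\iota_\Omega L\|/(1-\delta)\le\sigma_h$. In the other direction,
\eqref{eq_schur1} and~\eqref{eq_dual1} give
\[
\|A_{h,\Omega}\EE^*\|\le\Ceff\|\iota_\Omega L\|\le2\Ceff\Cqi\Cba.
\]
We conclude with~\eqref{eq_auto} and $m_\Omega\le kh/p$. The boundary component is treated
identically, with $m_\Gamma^2\le kh/(\kappa p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_any}]
By Lemma~\ref{lem_inverse} and~\eqref{eq_equiv} applied to $\widehat V_h$, we have
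$\|B^{-1}-\widehat G-\widehat Q\|\le\widehat\varrho$. The space $V_h^\perp$ is the orthogonal
sum of $\widehat V_h\cap V_h^\perp$ and $\widehat V_h^\perp$. The operator
$\widehat G+\widehat Q$ maps the first summand into $\widehat V_h$ with norm $\Theta$, and it
is the identity on the second. Hence $\|(\widehat G+\widehat Q)Q\|=\max(1,\Theta)$, which
proves~\eqref{eq_any} for any subspace $V_h$ of $\widehat V_h$. The error bound follows
from~\eqref{eq_res}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{th_opt}]
By~\eqref{eq_equiv} and~\eqref{eq_schur1},
\begin{equation}\label{eq_L}
\sqrt{1+\beta_h^2}\le\Ceff\|L\|\le\Ceff(1+\delta_h)\Copt.
\end{equation}
With~\eqref{eq_dual2} and~\eqref{eq_auto}, this gives~\eqref{eq_opt}.

Since $T=PL$ and $\delta<1$, \eqref{eq_schur1} and~\eqref{eq_dual3} imply
\begin{equation}\label{eq_small}
\beta\le4s,\qquad\delta\le12s^2.
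\end{equation}
Moreover, $s^2\le\Cqi^2(\Cba^2+\tCba^2)$ by~\eqref{eq_dual1}. For $\delta_h\le\frac12$ we have
$\cupp-1\le\beta_h^2+2\delta_h$, so~\eqref{eq_rate} follows from~\eqref{eq_equiv}
and~\eqref{eq_auto}.

It remains to construct the data in~\eqref{eq_attained}. The operator $T=S_hX^*$ vanishes
on the orthogonal complement of the nonzero finite-dimensional space $X(H_h)$. There is
therefore $\xi=X\theta$ with $\en\xi=1$ and $\en{T\xi}=\beta$, that is, $\en{L\xi}=\|L\|$.
Let $z_h:=P\iota^*\theta$ and define $(f,g)\in H_h$ by
\[
(k^{-1}f,k^{-\frac12}g):=\theta-\Lambda\iota z_h.
\]
Then $r(z_h)=\iota^*\theta-z_h=\xi\in V_h^\perp$. Hence $u_h=z_h$, $\theta_u=\theta$, and
$1\le\eta\le\Ceff$. By~\eqref{eq_schur2}, $u-u_h=L\xi+LD(I-D)^{-1}\xi$.
Using~\eqref{eq_L}, we obtain
\[
\en{u-u_h}\ge\|L\|\frac{1-2\delta_h}{1-\delta_h}\ge\frac{1-2\delta_h}{\Ceff}\cupp
\ge\frac{1-2\delta_h}{\Ceff^2}\cupp\eta.\qedhere
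\]
\end{proof}

\section{Preasymptotic range of the test}\label{sec_pre}

This section proves Theorem~\ref{th_range}.

\subsection{The general criterion and arbitrary geometries (Case 1))}

If $\delta_h<1$, the second identity in~\eqref{eq_schur1} gives
$\delta_\star\le\delta/(1-\delta)\le\delta_h/(1-\delta_h)$.

Conversely, let $B$ be invertible and $\delta_\star<1$. If $v_h\in V_h$ and $PBv_h=0$, then
$r:=Bv_h$ lies in $V_h^\perp$ and $(QB^{-1}Q-Q)r=-r$. This forces $r=0$ and $v_h=0$,
so~\eqref{eq_discrete} is uniquely solvable. Now~\eqref{eq_schur1} gives
$\delta\le\delta_\star(1+\delta)$, and~\eqref{eq_range} follows from~\eqref{eq_equiv}.

As $h/p\to0$, the projectors $Q$ tend to zero pointwise. Since $B^{-*}\iota^*$ is compact,
$s=\|QB^{-*}\iota^*\|\to0$. Then $\Cba$, $\tCba$, and $\delta_\star$ tend to zero by
Lemma~\ref{lem_dual}. So does $\delta_h$ by~\eqref{eq_range} and~\eqref{eq_ceff}, and so does
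$\beta_h$ by~\eqref{eq_small} and~\eqref{eq_equiv}.

\subsection{Free space (Case 2))}

We compare $B$ with a coercive operator, as in the a priori analyses of~\cite{GS,ZW}.
Two known facts on convex polytopes are used. First, if $z\in H^1(\Omega)$ satisfies
$\Delta z\in L^2(\Omega)$ and $\grad z\cdot\nn=ikz$ on $\partial\Omega$, then
$|z|_{2,\Omega}\le\|\Delta z\|_{0,\Omega}$, see~\cite{CNT} and~\cite[Section~5.3]{CEV}.
Second, $\|\iota_\Omega B^{-1}\iota_\Omega^*\|\le Ckh_\Omega$ for $kh_\Omega\ge1$,
see~\cite[Section~5.1]{CEV}.

Let $z:=B_\sharp^{-1}\iota_\Omega^*\phi$. Then $-\Delta z+k^2z=k\phi$ in $\Omega$ and
$\grad z\cdot\nn=ikz$ on $\partial\Omega$. Testing with $z$ and taking the real part gives
$k\|z\|_{0,\Omega}\le\|\phi\|_{0,\Omega}$, whence $|z|_{2,\Omega}\le2k\|\phi\|_{0,\Omega}$.
By~\eqref{eq_qi}, \eqref{eq_hp}, and $B_\sharp^*=JB_\sharp J$,
\[
\omega:=\|QB_\sharp^{-1}\iota_\Omega^*\|=\|\iota_\Omega B_\sharp^{-1}Q\|\le C\frac{kh}p.
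\]
For $kh_\Omega\ge1$, the multiplicative trace inequality yields
$\|\iota v\|_H^2\le C\|\iota_\Omega v\|_{0,\Omega}\en v$. Hence
$s_\sharp:=\|\iota B_\sharp^{-1}Q\|$ satisfies $s_\sharp^2\le C\omega$. Applying $\iota$ and
then $Q$ to the identity
$B_\sharp^{-1}Q-Q=(1+i)\iota_\Gamma^*\iota_\Gamma B_\sharp^{-1}Q$, as in
Lemma~\ref{lem_dual}, we find
\[
\|QB_\sharp^{-1}Q-Q\|\le6s_\sharp^2\le C\omega.
\]
Two applications of the resolvent identity give
\[
B^{-1}=B_\sharp^{-1}+B_\sharp^{-1}\iota_\Omega^*
\big(2I+4\iota_\Omega B^{-1}\iota_\Omega^*\big)\iota_\Omega B_\sharp^{-1}.
\]
Therefore $\delta_\star\le C\omega+Ckh_\Omega\,\omega^2$, which proves~\eqref{eq_convex}.

\subsection{Interior problem in a box (Case 3))}

The Dirichlet eigenfunctions form an orthogonal basis of $V$. In this basis, $B^{-1}-I$
and $\iota^*\iota$ are diagonal, with entries $2k^2/(\lambda_j-k^2)$ and
$k^2/(\lambda_j+k^2)$. For $\lambda_j\ge3k^2$, the first entry is positive and at most four
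times the second. Let $\Pi$ be the projector onto the eigenfunctions with $\lambda_j<3k^2$.
Since $B^{-1}-I$ is self-adjoint, evaluating its quadratic form on $V_h^\perp$ gives
\[
\delta_\star\le4\|Q\iota^*\|^2+\frac{2k^2}{\min_j|\lambda_j-k^2|}\|Q\Pi\|^2.
\]
The eigenfunctions are products of sines, so Parseval's identity gives
$|\iota^*\phi|_{2,\Omega}\le k\|\phi\|_{0,\Omega}$ and $|\Pi v|_{p+1,\Omega}\le C(p)k^p\en v$.
By Lagrange interpolation and $kh\le1$, we get $\|Q\iota^*\|\le C(\kappa)kh$ and
$\|Q\Pi\|\le C(\kappa,p)(kh)^p$. This proves~\eqref{eq_box}.

\section{Robustness in the wavenumber}\label{sec_robust}

\subsection{The limits of a prefactor}

\begin{proof}[Proof of Theorem~\ref{th_robust} a)]
By~\eqref{eq_attained} and~\eqref{eq_opt}, $c_0\ge\Cba/(2\Ceff^2)$. It thus suffices to
find data in $H_h$ with $0<\en{u-u_h}\le2\eta$.

Let $n\ge3$ be the number of elements. Order them so that each one, except the first, shares
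a face with an earlier one. Continuity across this face imposes at least $d\ge2$ independent
conditions on the polynomial in the new element. Hence
$\dim\PP_p(\TT_h)-\dim V_h\ge2(n-1)>n$. Take $g=0$. By counting dimensions, there is a
nonzero $f\in\PP_p(\TT_h)$ that is $L^2$-orthogonal to $V_h$ and for which $u$ has zero mean
on every element. Then $u_h=0$ and $u\ne0$.

The elementwise Poincar\'e and trace inequalities give
$\|\iota u\|_H^2\le C(\kappa)(kh+(kh)^2)\en u^2$. This is at most $\frac14\en u^2$ if
$kh\le c(\kappa)$. By~\eqref{eq_res},
\[
\tfrac12\en u^2\le\en u^2-2\|\iota u\|_H^2\le\Re b(u,u)=\Re a(r(u_h),u)\le\eta\en u.\qedhere
\]
\end{proof}

By Remark~\ref{rem_example}, the assumptions of this statement allow $\Cba$ to be
arbitrarily large.

\subsection{Two-sided bounds}

\begin{proof}[Proof of Theorem~\ref{th_robust} b)]
Write $r_j:=r(w_j)$, so that $r_0\in V_h^\perp$. Assume that $r_j\in V_h^\perp$.
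By~\eqref{eq_inner}, $y_j$ is the orthogonal projection of $r_j$ onto $W_j\supset V_h$. Hence
$y_j\in V_h^\perp$ and $\en{y_j}\le\en{r_j}$. Since $PBL=0$, we have $y_j+t_j=Ly_j$, and
Lemma~\ref{lem_schur} gives
\[
r_{j+1}=r_j-BLy_j=(r_j-y_j)+Dy_j\in V_h^\perp.
\]
By~\eqref{eq_stop} and $\delta\le\delta_h$, we obtain
$\en{r_{j+1}}\le q\en{y_j}\le q\en{r_j}$. By induction,
\[
\en{u-w_{j+1}}=\en{B^{-1}Qr_{j+1}}\le\cupp\,q\en{y_j}\le\cupp\,q^{j+1}\en{r_0}.
\]
Finally, \eqref{eq_Qu} gives $\en{r_0}\le2\en{Qu}\le2\en{u-v_h}$, and~\eqref{eq_two} follows
from the triangle inequality.
\end{proof}

\begin{rema}[Checking the inner accuracy]\label{rem_stop}
Take nested spaces, so that $w_j\in W_j$. Then $r_j-y_j$ is the Galerkin error in $W_j$ of
$\iota^*\theta_j$, where $\theta_j:=(k^{-1}f,k^{-\frac12}g)+\Lambda\iota w_j$. The proof of
Lemma~\ref{lem_flux} bounds its norm by the computable quantity
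$\|\EE\pi\theta_j\|_{0,\Omega}+\osc$, with $\EE$, $\pi$, and $\osc$ now built on $W_j$. By the
same lemma, this quantity tends to zero as $W_j$ is enriched on shape-regular meshes,
whereas $\en{y_j}\to\en{r_j}$. Unless $w_j=u$, condition~\eqref{eq_stop} is therefore
certified after finitely many enrichments.
\end{rema}

\section{Conclusions}\label{sec_concl}

The reliability prefactor of the equilibrated flux estimator can be computed on any
Lipschitz polytope. When $\delta_h\le\frac12$, a range that includes arbitrarily large
approximation factors, the computation takes place on the given mesh and loses at most the
factor $3\Ceff\le C(\kappa)$. The computed prefactor tends to one as $h/p\to0$. With an
auxiliary space, the optimal prefactor is obtained to any accuracy on every mesh. Robustness
in $k$ for all data is out of reach of any prefactor, and it is achieved by the two-sided
bounds~\eqref{eq_two}.

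The results are theoretical, and we report no numerical experiments. They assume exact
linear algebra, although the guaranteed bounds remain valid if $\beta_h$ and $\delta_h$ are
replaced by verified upper bounds. We have bounded the number of steps needed
in~\eqref{eq_two}, but not the dimensions of the spaces $W_j$, so the total cost of these
two-sided bounds remains open.

\appendix

\section{Explicit constants for polynomial projections}\label{sec_app}

We prove~\eqref{eq_proj}. The first lemma relies on the Legendre-type operator on a simplex
studied by Braess and Schwab~\cite{BS}.

\begin{lemm}[Projection on a simplex]\label{lem_simplex}
Let $S$ be a simplex of dimension $m\ge1$ and diameter $h_S$, and let $\pi_S$ be the
$L^2(S)$-projector onto $\PP_p(S)$. For all $v\in H^1(S)$,
\[
\|v-\pi_Sv\|_{0,S}\le\frac{h_S}{2\sqrt{(p+1)(p+1+m)}}|v|_{1,S}.
\]
\end{lemm}

\begin{proof}
It suffices to consider real polynomials $v$. Let $\aaa_0,\dots,\aaa_m$ be the vertices
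of $S$, let $\zeta_0,\dots,\zeta_m$ be the barycentric coordinates, and set
\[
\partial_{ij}:=(\aaa_i-\aaa_j)\cdot\grad,\qquad
\mathcal Lv:=-\sum_{i<j}\partial_{ij}(\zeta_i\zeta_j\partial_{ij}v).
\]
On each face of $S$, either $\zeta_i\zeta_j=0$ or $\aaa_i-\aaa_j$ is tangential. Hence
$(\mathcal Lv,w)_S=\sum_{i<j}\int_S\zeta_i\zeta_j\,\partial_{ij}v\,\partial_{ij}w$.
In the coordinates $x_i=\zeta_i$, $1\le i\le m$, we have
$\mathcal Lv=\grad\cdot(\xx\,(\xx\cdot\grad v))-\sum_i\partial_i(x_i\partial_iv)$. So
$\mathcal L$ preserves $\PP_n(S)$ and multiplies the terms of degree $n$ by $n(n+m)$, up to
terms of lower degree. Being symmetric, it equals $n(n+m)$ times the identity on the
orthogonal complement of $\PP_{n-1}(S)$ in $\PP_n(S)$. Therefore
\[
(p+1)(p+1+m)\|v-\pi_Sv\|_{0,S}^2\le\int_S\sum_{i<j}\zeta_i\zeta_j(\partial_{ij}v)^2.
\]
The integrand is the variance of the numbers $\aaa_i\cdot\grad v$ under the weights
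$\zeta_i$. These numbers lie in an interval of length at most $h_S|\grad v|$, so their
variance is at most $h_S^2|\grad v|^2/4$.
\end{proof}

\begin{lemm}[Projection on a face]\label{lem_face}
Let $F$ be a face of $K\in\TT_h$. For all $v\in H^1(K)$,
\[
\|v-\pi_Fv\|_{0,F}^2\le\frac{h_K^2|F|}{d(p+1)|K|}|v|_{1,K}^2.
\]
\end{lemm}

\begin{proof}
We may assume that $v$ is smooth. Let $\aaa$ be the vertex opposite to $F$. For
$t\in[0,1]$ and $\yy\in F$, set $\Phi_t(\yy):=\aaa+t(\yy-\aaa)$, and define
\[
W(t):=(I-\pi_F)(v\circ\Phi_t),\qquad\gamma(t):=\|(\grad v)\circ\Phi_t\|_{0,F}.
\]
We have $W(0)=0$ and $\|W'(t)\|_{0,F}\le h_K\gamma(t)$. Lemma~\ref{lem_simplex} on $F$ gives
$\|W(t)\|_{0,F}\le c\,h_Kt\gamma(t)$ with $c:=\frac12((p+1)(p+d))^{-1/2}$. Hence
\[
\|W(1)\|_{0,F}^2=\int_0^1\frac{\rm d}{{\rm d}t}\big(t^{d-2}\|W(t)\|_{0,F}^2\big)\,{\rm d}t
\le\big(2c+(d-2)c^2\big)h_K^2\int_0^1t^{d-1}\gamma(t)^2\,{\rm d}t.
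\]
The last integral equals $|F|\,|v|_{1,K}^2/(d|K|)$. It remains to check that
$(p+1)(2c+(d-2)c^2)\le1$. This is clear for $d=2$. For $d=3$, the left-hand side equals
$(1-\frac2{p+3})^{1/2}+\frac1{4(p+3)}$, which is at most $1-\frac3{4(p+3)}$.
\end{proof}

The first bound in~\eqref{eq_proj} follows from Lemma~\ref{lem_simplex} with $S=K$. The
second follows by summing Lemma~\ref{lem_face} over the faces of $K$ that lie in $\GA$.

\end{document}
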